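\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qpb}{\overline{\Q}_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Dcris}{D_{\mathrm{cris}}}
\newcommand{\DdR}{D_{\mathrm{dR}}}
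\newcommand{\Drig}{D_{\mathrm{rig}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\abs}{\lvert\cdot\rvert}

\title{An exact criterion for the $p$-adic rigidity of Saito--Kurokawa points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, at every tame level, which refined noncuspidal Saito--Kurokawa representations of $\GSp_4(\A_\Q)$ are $p$-adically rigid. The answer depends only on the refinement and on an explicit local condition on the level, and the rigid points are $p$-adically isolated among all classical points. At paramodular level, rigidity holds exactly when the refinement is one of the two of antiordinary type and the level equals the conductor. This removes three hypotheses from a theorem of Clare-Hunt and replaces the fourth by a necessary and sufficient condition.
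\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Eigenvarieties and $p$-adic families}
Holomorphic cusp forms of finite slope move in $p$-adic families, both for $\GL_2$ \cite{CM98} and for $\GSp_4$ \cite{AIP15,BP21}. For the residual spectrum there is an arithmetic obstruction. The Galois representation of a residual form is reducible, so by Ribet's method \cite{Rib76} a family through it tends to produce extensions between the constituents, and these may lie in Selmer groups that vanish. We decide exactly when this prevents a residual Saito--Kurokawa representation from deforming.

\subsection{$p$-adic rigidity}
Bella\"iche \cite{Bel10} proved rigidity theorems of this kind for $\mathrm U(2,1)$, and Clare-Hunt \cite{CH26} proved the following analogue for $\GSp_4$. Fix a prime $p$ and a newform $f$ of weight $2k-2\ge 2$, trivial character and level $N$ prime to $p$, with $L(f,k-1)\ne0$. Let $\mu$ be the associated representation of $\PGL_2(\A_\Q)$ and $\pi$ its noncuspidal Saito--Kurokawa (SK) lift \cite{Sch05}. Fix a level $K=\prod_\ell K_\ell$ with $K_p=\GSp_4(\Z_p)$ and $\pi^K\neq0$. Let $\alpha,\beta$ be the roots of the Hecke polynomial of $f$ at $p$, with $v_p(\alpha)\le v_p(\beta)$. The representation $\pi_p$ has accessible refinements $\psi_1,\dots,\psi_4$, listed in \eqref{eq:table}, and throughout we put
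\[
z_0=(\pi,\psi_i).
\]
By \cite[Thm.~1.1]{CH26}, if $i\in\{2,3\}$ then a $p$-adic family through $z_0$ is a point, under four further hypotheses:
\begin{itemize}
\item the sign condition (St), which excludes $\mu_\ell\simeq\St$ for every $\ell$;
\item the slope condition $v_p(\alpha)\neq k-2$ when $i=3$;
\item the Kisin property of the family at $z_0$;
\item the condition (SK--P2), which says that at every classical point of the family and every $\ell\ne p$, the monodromy operator has rank at most its rank at $z_0$.
\end{itemize}

\subsection{Saito--Kurokawa points}
For $\ell\neq p$ let $\Pi_\ell^+$ be the tempered $L$-packet of $\PGSp_4(\Q_\ell)$ with parameter $\phi_{\mu_\ell}\oplus\phi_{\St}$. It has one or two members. Its parameter has the same semisimplification as that of $\pi_\ell$, but more monodromy. Put
\[
\cL(K)=\{\ell\neq p:\ \tau^{K_\ell}\neq0\text{ for some }\tau\in\Pi_\ell^+\}.
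\]
Families are understood in the sense of \cite{CH26}, with trivial central character (see \S\ref{s:families}). As in that paper, we take Arthur's classification for $\GSp_4$ as given.

\begin{thm}\label{thm:main}
Let $z_0=(\pi,\psi_i)$ be a noncuspidal SK point of level $K$, with any $i\in\{1,2,3,4\}$. The following are equivalent.
\begin{enumerate}
\item Every $p$-adic family of level $K$ through $z_0$ is a point.
\item The point $z_0$ is $p$-adically isolated in the set of all classical points of level $K$.
\item $i\in\{2,3\}$ and $\cL(K)=\emptyset$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:para}
Let $M$ be a multiple of $N$ prime to $p$. Then $z_0$ is rigid at paramodular level $M$ if and only if $i\in\{2,3\}$ and $M=N$.
\end{cor}

So rigidity holds with no auxiliary hypothesis at the paramodular level $N$, and fails as soon as any prime is added to that level. In particular (SK--P2) cannot simply be deleted from \cite[Thm.~1.1]{CH26}. The other three hypotheses can be deleted at every level, by part (a) of the next theorem. Part (b) is a relative form of rigidity for the remaining refinements. Call $z_0$ \emph{exceptional} if $i=4$ and $\rho_f|_{G_{\Q_p}}$ is a direct sum of two characters.

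\begin{thm}\label{thm:second}
\begin{enumerate}
\item[(a)] If $i\in\{2,3\}$, every family through $z_0$ satisfying \textup{(SK--P2)} is a point.
\item[(b)] If $i\in\{1,4\}$, then $z_0$ lies on a one-dimensional family of SK points of level $K$. If moreover $z_0$ is not exceptional, then all classical points of level $K$ near $z_0$ are of SK type if and only if $\cL(K)=\emptyset$.
\end{enumerate}
\end{thm}

\begin{rem}
The newform of weight $2$ and level $11$ violates (St), and it violates the slope condition at every ordinary $p$. By Corollary~\ref{cor:para}, its $\psi_2$- and $\psi_3$-refined lifts are nevertheless rigid at paramodular level $11$ for all $p\neq 11$. The first assertion of Theorem~\ref{thm:second}(b) confirms an expectation of \cite[Rem.~6.6]{CH26}. We do not decide its second assertion for exceptional points; Theorem~\ref{thm:main} has no such exception.
\end{rem}

\subsection{Method of proof}
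Suppose that classical points accumulate at $z_0$. We take their Zariski closure, pass to a curve, and choose a lattice whose reduction has a nonsplit quotient. By \cite{KPX14}, the existence of a crystalline period for the smallest Hodge--Tate weight is a closed condition, so no Kisin property has to be assumed. Kato's theorem then forces the extension to be a Kummer class. This class is ramified at some $\ell\ne p$, and on a lattice its monodromy adds to that of $\rho_f$, whatever $\mu_\ell$ is. A local argument shows that extra monodromy at $\ell$ is possible only if $\ell\in\cL(K)$.

For the converse we take Yoshida lifts of a Coleman family through $f$ and a Coleman family through the critical Eisenstein series of weight $2$ and level $\ell$. When the difference of the two weights is held fixed, all four refinements vary analytically.

The Galois-theoretic strategy comes from \cite{SU06,BC09,Bel10,CH26}, and the continuation of periods goes back to Kisin \cite{Kis03}. The use of an exterior power for $i\in\{1,4\}$ follows Skinner--Urban \cite{SU06}. At holomorphic semi-ordinary SK points, Berger--Betina \cite{BB22} used semicontinuity of monodromy at squarefree paramodular level under (St), and found endoscopic components at principal level. Critical Eisenstein series of weight $2$ are studied in \cite{Maj13}, and limits of Saito--Kurokawa type in \cite{BK20}. On monodromy in Eisenstein congruences see also \cite{Mun26}.

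\subsection{Structure of the paper}
Sections \ref{s:prelim}--\ref{s:families} contain the background, the local results and the definition of families. In \S\ref{s:SK} we determine which Arthur types occur near $z_0$. The lattice is constructed in \S\ref{s:pseudo} and rigidity is proved in \S\ref{s:rigid}. In \S\ref{s:deform} we construct families and finish the proofs.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
Fix an isomorphism $\Qpb\simeq\C$. The \emph{size} of a number is its complex absolute value, while limits are always $p$-adic. Frobenius elements are geometric, and the cyclotomic character $\epsilon$ has Hodge--Tate weight $-1$. Let $S$ consist of $p$ and the primes at which $K_\ell$ is not hyperspecial, and put $G=G_{\Q,S}$. The set $S$ contains $\cL(K)$ and the primes dividing $N$. All automorphic representations have trivial central character.

A newform $g$ of weight $w$ has a Galois representation $\rho_g$ with Hodge--Tate weights $0,w-1$, and a unitary automorphic representation $\mu_g$, which is tempered at every place. For $\ell\neq p$ we write $\rk_\ell(\rho)$ for the rank of the monodromy operator of $\rho|_{G_{\Q_\ell}}$. We put $r_\ell=\rk_\ell(\rho_f)$, which is $1$ if $\mu_\ell$ is special and $0$ otherwise \cite{Car86}.

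\subsection{Arthur's classification}
We consider discrete automorphic representations $\Pi$ of $\GSp_4(\A_\Q)$ of Galois type \cite[Def.~2.1]{CH26} with integral Hodge--Tate weights. Such a $\Pi$ has a semisimple symplectic representation $\rho_\Pi$ with similitude $\epsilon^{-3}$, which matches $\phi_{\Pi_\ell}\otimes\abs^{-3/2}$ up to semisimplification at every $\ell\ne p$. It is de Rham at $p$, with weights
\[
\kappa_1\le\kappa_2\le\kappa_3\le\kappa_4,\qquad \kappa_1+\kappa_4=\kappa_2+\kappa_3=3,
\]
which determine the infinitesimal character. If $\Pi_p$ is unramified then $\rho_\Pi$ is crystalline, with Frobenius eigenvalues $p^{3/2}$ times the Satake parameters.

We use the following facts \cite{Art04,GT19}. We say that $\Pi$ is of \emph{generic type} if it is of general or Yoshida type.
\begin{enumerate}
\item[(A1)] If $\Pi$ is of SK type, then $\rho_\Pi$ contains $\lambda\epsilon^{-1}\oplus\lambda\epsilon^{-2}$ with $\lambda^2=1$. If $\Pi$ is of neither generic nor SK type, the eigenvalues of $\rho_\Pi(\Frob_q)$ at an unramified prime $q$ have the form $x,qx,y,qy$. In both cases two of the Hodge--Tate weights differ by $1$.
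\item[(A2)] Every member of a global packet of general type is cuspidal automorphic. Let $g\ne g'$ be newforms with trivial character. Then any choice of members of the finite local packets of $\mu_g\boxplus\mu_{g'}$ is the finite part of a cuspidal representation of Yoshida type. Indeed, the archimedean packet has two members, one for each sign in the multiplicity formula.
\item[(A3)] For each newform $g$ with trivial character there is a discrete representation of SK type whose component at every finite $v$ is the Langlands quotient $\pi(\mu_{g,v})$ of $\abs^{1/2}\mu_{g,v}\rtimes\abs^{-1/2}$ \cite[Thm.~3.1]{Sch05}. In particular $\pi_v=\pi(\mu_v)$.
\item[(A4)] Suppose that $\Pi$ is of Yoshida type, or of general type with distinct weights. Then for $\ell\ne p$ the number $\rk_\ell(\rho_\Pi)$ equals the rank of the monodromy of $\phi_{\Pi_\ell}$. In the second case this is \cite[Thm.~3.1]{Mok14}. In the first, integrality of the weights shows that $\Pi$ comes from two holomorphic newforms, and \cite{Car86} applies.
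\end{enumerate}

\subsection{Bloch--Kato theory}
Put $V=\rho_f(k-1)$ and $\rho_0=\rho_\pi$. Then $V\simeq V^\vee(1)$, $\det V=\epsilon$ and
\[
\rho_0(2)=1\oplus\epsilon\oplus V .
\]
The representation $V$ is absolutely irreducible and crystalline, with weights $1-k$ and $k-2$. The Frobenius eigenvalues on $\Dcris(1)$, $\Dcris(\epsilon)$ and $\Dcris(V)$ are $1$, $p^{-1}$ and $\{\alpha p^{1-k},\beta p^{1-k}\}$. The last two have size $p^{-1/2}$.

\begin{lemma}\label{lem:selmer}
\begin{enumerate}
\item $H^1_g(\Q_p,V)=H^1_f(\Q_p,V)$.
\item A class in $H^1(G,V)$ that is crystalline at $p$ is zero.
\item A nonsplit extension of $1$ by $\epsilon$ that is crystalline at $p$ has nonzero monodromy at some $\ell\neq p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\Dcris(V^\vee(1))^{\varphi=1}=0$ \cite[\S3]{BK90}.

For $\ell\ne p$ the Frobenius eigenvalues on $V^{I_\ell}$ have size $\ell^{-1/2}$ or $\ell^{-1}$, so $H^0(\Q_\ell,V)=0$. Local duality and the Euler characteristic formula give $H^1(\Q_\ell,V)=0$. A class as in (2) therefore lies in $H^1_f(\Q,V)$, which vanishes by \cite[Thm.~14.2]{Kat04} since $L(f,k-1)\neq0$.

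For (3), Kummer theory gives $H^1(G,\Qpb(1))=\Z[1/S]^\times\otimes\Qpb$. A class is crystalline at $p$ exactly when its $p$-adic valuation vanishes, and has trivial monodromy at $\ell$ exactly when its $\ell$-adic valuation vanishes.
\end{proof}

\section{Local representation theory}\label{s:local}

Fix $\ell\ne p$. For a character $\chi$ of $\Q_\ell^\times$ and a representation $\sigma$ of $\PGL_2(\Q_\ell)$, consider the Siegel and Klingen induced representations
\[
I(\chi,\sigma)=\chi\sigma\rtimes\chi^{-1},\qquad I'(\chi)=\chi^2\rtimes\chi^{-1}\St .
\]
We use three standard facts; for the first two see \cite{GT11} and \cite[Tables A.1, A.7]{RS07}.
\begin{enumerate}
\item[(L1)] Let $\sigma$ be tempered. The members of the packet of $\chi\oplus\phi_\sigma\oplus\chi^{-1}$ are constituents of $I(\chi,\sigma)$, and those of the packet of $(\chi\oplus\chi^{-1})\otimes\phi_\St$ are constituents of $I'(\chi)$. If $\chi$ is unitary, every constituent lies in the packet.
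\item[(L2)] If $\sigma=\chi\times\chi^{-1}$ with $\chi$ unitary, then $\pi(\sigma)=I(\chi,1_{\GL_2})$.
\item[(L3)] The dimension of the $K_\ell$-invariants of a parabolically induced representation is unchanged by an unramified twist of the inducing data. This follows from Mackey's formula, since unramified characters are trivial on compact subgroups.
\end{enumerate}

For semisimple smooth representations of $W_{\Q_\ell}$, write $\varrho_n\to\varrho$ if the traces converge pointwise and $\varrho_n|_{I_\ell}\simeq\varrho|_{I_\ell}$ for large $n$.

\begin{lemma}\label{lem:GL2}
Let $\varrho_n\to\varrho$ be two-dimensional, all with the same determinant. If $\varrho$ is irreducible, then $\varrho_n\simeq\varrho$ for large $n$. If $\varrho=\chi_1\oplus\chi_2$, then for large $n$ the representation $\varrho_n$ is a sum of unramified twists of $\chi_1$ and $\chi_2$.
\end{lemma}

\begin{proof}
Only finitely many irreducible representations have a given determinant and a given restriction to inertia. Hence, for large $n$, an irreducible $\varrho_n$ is isomorphic to $\varrho$. If infinitely many $\varrho_n$ are reducible, then $\tr\varrho$ factors through $W_{\Q_\ell}^{\mathrm{ab}}$ and $\varrho$ is reducible. Comparing restrictions to inertia finishes the proof.
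\end{proof}

Put $\phi_0=\phi_{\mu_\ell}^{ss}\oplus\abs^{1/2}\oplus\abs^{-1/2}$, the semisimplified parameter of $\pi_\ell$.

\begin{prop}\label{prop:local}
Let $\tau_n$ be irreducible representations of $\PGSp_4(\Q_\ell)$ with $\tau_n^{K_\ell}\neq0$ and parameters $\phi_n$. Suppose that $\phi_n^{ss}\to\phi_0$ and that the monodromy of every $\phi_n$ has rank greater than $r_\ell$. Then $\ell\in\cL(K)$.
\end{prop}

\begin{proof}
Let $S_d$ be the irreducible $d$-dimensional representation of $\mathrm{SL}_2$. A symplectic parameter of dimension four with nonzero monodromy has one of the shapes
\[
\text{(i) }\xi\boxtimes S_4,\qquad \text{(ii) }\varrho\boxtimes S_2\ \ (\varrho\text{ orthogonal}),\qquad \text{(iii) }\varrho\oplus(\xi\boxtimes S_2)\ \ (\det\varrho=1),
\]
where $\xi^2=1$ and $\dim\varrho=2$. The monodromy has rank $3$, $2$ and $1$ respectively. There are finitely many quadratic characters, so we may assume that the shape, $\xi$ and $\det\varrho_n$ are independent of $n$. Shape (i) is impossible, since $\phi_0(\Frob_\ell)$ has no eigenvalue of size $\ell^{3/2}$.

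\emph{Case $r_\ell=0$.} The eigenvalues of $\phi_0(\Frob_\ell)$ have sizes $\ell^{1/2},1,1,\ell^{-1/2}$, so they are not of the form $x,\ell x,y,\ell y$. That form is preserved under limits, so shape (ii) is excluded. In shape (iii), $\xi(w)|w|^{1/2}$ is an eigenvalue of $\phi_0(w)$ for every $w$. Comparing sizes gives $\xi(w)=1$ whenever $|w|\neq1$. Hence $\xi=1$ and $\varrho_n\to\phi_{\mu_\ell}$.

Now apply Lemma~\ref{lem:GL2}. If $\mu_\ell$ is supercuspidal, then $\tau_n\in\Pi_\ell^+$ for large $n$. If $\mu_\ell=\chi\times\chi^{-1}$, then $\varrho_n=\chi_n\oplus\chi_n^{-1}$ with $\chi_n/\chi$ unramified, and $\tau_n$ is a constituent of $I(\chi_n,\St)$. By (L3) we get $I(\chi,\St)^{K_\ell}\ne0$, and by (L1) the constituents of $I(\chi,\St)$ lie in $\Pi^+_\ell$.

\emph{Case $r_\ell=1$.} Write $\mu_\ell=\xi_0\St$. The shape must be (ii). Since $\phi_0=(1\oplus\xi_0)\otimes(\abs^{1/2}\oplus\abs^{-1/2})$, we have $\varrho_n\to1\oplus\xi_0$ and $\det\varrho_n=\xi_0$. By Lemma~\ref{lem:GL2}, $\varrho_n$ is reducible for large $n$. A reducible orthogonal representation is either a sum of two characters of order dividing $2$, or of the form $\chi_n\oplus\chi_n^{-1}$.

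If the first possibility occurs infinitely often, then by finiteness $\varrho_n=1\oplus\xi_0$ for some $n$, and $\tau_n\in\Pi^+_\ell$. Otherwise $\xi_0=1$, the character $\chi_n$ is unramified, and $\tau_n$ is a constituent of $I'(\chi_n)$. Then $I'(1)^{K_\ell}\neq0$ by (L3), and the constituents of $I'(1)$ lie in $\Pi_\ell^+$.
\end{proof}

For a tempered representation $\sigma$ of $\PGL_2(\Q_\ell)$, write $\sigma\sim\mu_\ell$ if either $\sigma=\mu_\ell$, or both are principal series and their inducing characters differ by unramified twists.

\begin{prop}\label{prop:localconv}
Let $\sigma\sim\mu_\ell$ and let $\chi$ be an unramified unitary character. Then:
\begin{enumerate}
\item $\pi(\sigma)^{K_\ell}\ne0$;
\item the packet of $\chi\oplus\phi_\sigma\oplus\chi^{-1}$ has a member with nonzero $K_\ell$-invariants;
\item if $\ell\in\cL(K)$, so does the packet of $\phi_\sigma\oplus\phi_\St$.
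\end{enumerate}
\end{prop}

\begin{proof}
Parts (1) and (3) are tautological if $\sigma=\mu_\ell$. For principal series they follow from (L3), together with (L2) and (L1) respectively. For (2), fact (L3) gives
\[
\dim I(\chi,\sigma)^{K_\ell}=\dim I(\abs^{1/2},\mu_\ell)^{K_\ell}\ge\dim\pi_\ell^{K_\ell}>0,
\]
and (L1) applies.
\end{proof}

\section{\texorpdfstring{$p$}{p}-adic families}\label{s:families}

\subsection{Classical points}
Let $\Pi$ be as in \S\ref{s:prelim}, with $\Pi^K\neq0$. An accessible refinement of $\Pi_p$ orders the crystalline Frobenius eigenvalues as $(\varphi_1,\dots,\varphi_4)$ with $\varphi_1\varphi_4=\varphi_2\varphi_3=p^3$. If $\Pi_p$ is tempered, it is an irreducible principal series and every such ordering is accessible. Put $F_j=\varphi_jp^{-\kappa_j}$. At $z_0$ we have $(\kappa_1,\kappa_2)=(3-k,1)$, and by \cite[Prop.~3.3]{CH26}
\begin{equation}\label{eq:table}
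\begin{array}{c|cccc}
&\psi_1&\psi_2&\psi_3&\psi_4\\ \hline
\varphi_1&\alpha p^{3-k}&p^2&p^2&\beta p^{3-k}\\
\varphi_2&p^2&\alpha p^{3-k}&\beta p^{3-k}&p^2
\end{array}
\end{equation}

Let $X_4$ be the rigid space of continuous four-dimensional pseudocharacters of $G$ \cite{Che14}. Let $\mathcal W$ be the space of continuous characters of $\Z_p^\times$, and identify $m\in\Z$ with $x\mapsto x^m$. Put $\fX=X_4\times\mathcal W^2\times\mathbb G_m^2$.

\begin{defn}
A \emph{classical point of level $K$} is a point $z=(\tr\rho_\Pi,\kappa_1,\kappa_2,F_1,F_2)$ of $\fX(\Qpb)$ arising in this way. We write $\rho_z=\rho_\Pi$. Classical points carry the $p$-adic topology of $\fX(\Qpb)$. Thus $z_n\to z$ means that the traces converge uniformly on $G$, the weights converge in $\mathcal W$, and the values of $F_1$ and $F_2$ converge.
\end{defn}

A classical point is equivalent to the character of the Hecke algebra $\mathcal H$ of \cite[\S5]{CH26} attached to the refined representation. Indeed, the spherical eigenvalues are equivalent to $\tr\rho_z$, which determines the weights, and the normalised operators $U_{p,0},U_{p,1},U_{p,2}$ have eigenvalues $1,F_1,F_1F_2$. So \cite[Def.~5.4]{CH26} may be restated as follows.

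\begin{defn}
A \emph{$p$-adic family of level $K$} consists of a reduced, separated, irreducible rigid space $X$, a morphism $X\to\fX$, and a Zariski dense subset $Z\subset X(\Qpb)$ which accumulates at each of its points. The points of $Z$ are required to map to pairwise distinct classical points of level $K$ with $\rho_z$ multiplicity-free. The family \emph{passes through} these points.
\end{defn}

Accumulation at $z$ means that $z$ has arbitrarily small affinoid neighbourhoods in which $Z$ is Zariski dense, over a field of definition of $z$. If $\dim X>0$, each such neighbourhood contains infinitely many points of $Z$. Therefore
\begin{equation}\label{eq:acc}
\text{if $\dim X>0$ and $z_0\in Z$, then $z_0$ is the limit of a sequence in $Z\setminus\{z_0\}$.}
\end{equation}

\subsection{Inertia in limits}
Let $t_p:I_\ell\to\Z_p(1)$ be the tame character. If $s\in I_\ell$ acts unipotently on $\rho$ and $t_p(s)\ne0$, then $\rk_\ell(\rho)$ is the rank of $\rho(s)-1$.

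\begin{lemma}\label{lem:limit}
Let $\rho_n$ and $\rho$ be semisimple continuous representations of $G$ of the same dimension, with $\tr\rho_n\to\tr\rho$ uniformly, and let $\ell\neq p$. Then $\WD(\rho_n|_{G_{\Q_\ell}})^{ss}\to\WD(\rho|_{G_{\Q_\ell}})^{ss}$, and $\rk_\ell(\rho_n)\ge\rk_\ell(\rho)$ for large $n$.
\end{lemma}

\begin{proof}
The characteristic polynomials converge uniformly. On $I_\ell$ their roots are roots of unity, and distinct roots of unity are at distance at least $|p|^{1/(p-1)}$. So for large $n$ the characteristic polynomials agree on all of $I_\ell$, which proves the first claim.

Choose $s\in I_\ell$ acting unipotently on $\rho$, with $t_p(s)\ne0$. It acts unipotently on $\rho_n$ for large $n$. Put $m=\rk_\ell(\rho)$. The algebra $\rho(\Qpb[G])$ is semisimple, so there is $x\in\Qpb[G]$ such that $b=(s-1)x$ acts on $\rho$ as an idempotent of rank $m$. Then $\tr\wedge^m\rho(b)=1$. This trace is a polynomial in the traces of the powers of $b$, so $\tr\wedge^m\rho_n(b)\neq0$ for large $n$. Hence $\rho_n(s)-1$ has rank at least $m$.
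\end{proof}

\section{Rigidity for families of SK points}\label{s:SK}

\begin{prop}\label{prop:types}
Let $z_n\ne z_0$ be classical points of level $K$ with $z_n\to z_0$. For large $n$, the point $z_n$ is of generic or SK type. If $i\in\{2,3\}$, it is of generic type.
\end{prop}

\begin{proof}
For $q\notin S$ the eigenvalues of $\rho_0(\Frob_q)$ have sizes $q,q^{3/2},q^{3/2},q^2$, so they are not of the form $x,qx,y,qy$. The first claim follows from (A1).

Now let $i\in\{2,3\}$ and suppose that all $z_n$ are of SK type. By (A1) we have $\kappa_2(z_n)=1$, and one of $\varphi_1(z_n),\varphi_2(z_n)$ lies in $\Sigma=\{\pm p,\pm p^2\}$. The numbers $\varphi_2(z_n)=pF_2(z_n)$ converge to $\varphi_2(z_0)$, which has size $p^{3/2}$ and so is not in $\Sigma$. Hence $\varphi_1(z_n)\in\Sigma$ for large $n$. Since $v_p(F_1(z_n))$ is eventually constant, $\kappa_1(z_n)=v_p(\varphi_1(z_n))-v_p(F_1(z_n))$ is bounded. Only finitely many discrete automorphic representations have a given level and infinitesimal character. So the $z_n$ form a finite set, which is absurd.
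\end{proof}

Comparing the values of $F_2$, rather than their valuations, is what makes the slope condition unnecessary.

\begin{lemma}\label{lem:nochar}
If $z$ is of generic type, then $\rho_z$ has no one-dimensional constituent.
\end{lemma}

\begin{proof}
A de Rham character of $G_\Q$ is a power of $\epsilon$ times a character of finite order. For $q\notin S$, the size of its value at $\Frob_q$ is therefore an integral power of $q$. But the eigenvalues of $\rho_z(\Frob_q)$ have sizes strictly between $q$ and $q^2$, by the Jacquet--Shalika bound \cite[Cor.~2.5]{JS81}.
\end{proof}

\section{Pseudocharacters}\label{s:pseudo}

We use two results on the $(\varphi,\Gamma)$-module $\Drig$.
\begin{enumerate}
\item[(P1)] For a representation $W$ of $G_{\Q_p}$ we have $\Drig(W)^\Gamma\subset\Dcris(W)$, with equality if $W$ is crystalline with nonnegative weights \cite[\S3]{Ber02}.
\item[(P2)] Let $M$ be a vector bundle with a continuous $G_{\Q_p}$-action on a reduced rigid space $Y$, and let $F\in\cO(Y)^\times$. The set of $y$ with $\Drig(M_y)^{\Gamma=1,\varphi=F(y)}\neq0$ is a closed analytic subset. Indeed, $(\varphi,\Gamma)$-cohomology is locally computed by a perfect complex compatible with base change \cite[Thms.~4.4.3, 4.4.5]{KPX14}, so the dimension of $H^0$ is upper semicontinuous.
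\end{enumerate}

\begin{prop}\label{prop:lattice}
Let $z_n\to z_0$ be classical points of generic type with $\rk_\ell(\rho_{z_n})\le r_\ell$ for all $n$ and all $\ell\ne p$. Then there is a continuous four-dimensional representation $W$ of $G$ with the following properties.
\begin{enumerate}
\item There is an exact sequence $0\to J'\to W\to\cE\to0$, where $\cE$ is a nonsplit extension of $1$ by $J$ and $\{J,J'\}=\{\epsilon,V\}$.
\item Frobenius has the eigenvalue $p^{-2}\varphi_1(z_0)$ on $\Dcris(W)$, and the eigenvalue $p^{-4}\varphi_1(z_0)\varphi_2(z_0)$ on $\Dcris(\wedge^2W)$.
\item $\rk_\ell(W)\le r_\ell$ for all $\ell\neq p$.
\end{enumerate}
\end{prop}

\begin{proof}
We work over a finite extension $E/\Q_p$, enlarged when necessary.

\emph{Step 1: the Zariski closure.} Take an affinoid neighbourhood of $z_0$ in $\fX_E$. Among its reduced closed subspaces that contain $z_n$ for infinitely many $n$, let $Y$ be minimal, and discard the $z_n$ outside $Y$. Then $Y$ is irreducible, and each proper closed subset contains $z_n$ for only finitely many $n$. Moreover $z_0\in Y$, and $\dim Y>0$ because $z_n\ne z_0$.

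\emph{Step 2: a vector bundle.} By \cite[Lem.~7.8.11]{BC09}, after a finite surjective base change the pseudocharacter on $Y$ is the generic trace of a continuous representation on a torsion-free coherent module. This representation is generically a direct sum of absolutely irreducible ones. Replace the module by the sum of its projections to these summands, and blow up so that their strict transforms are locally free \cite[Lem.~3.4.2]{BC09}.

We obtain a proper surjection $Y'\to Y$, with $Y'$ reduced and irreducible of the same dimension as $Y$. On $Y'$ we have a $G$-equivariant vector bundle $M=M_1\oplus\dots\oplus M_m$ whose trace is the given pseudocharacter. Outside a proper closed subset $D\subset Y'$, every $M_j$ has absolutely irreducible fibres.

Choose points $y_n,y_0\in Y'$ above $z_n,z_0$. A proper closed subset of $Y'$ has a proper closed image in $Y$, so it contains only finitely many $y_n$. In particular $M_{y_n}\simeq\rho_{z_n}$ for large $n$. By Lemma~\ref{lem:nochar}, every $M_j$ has rank at least $2$.

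\emph{Step 3: closed conditions.} For $\ell\in S\setminus\{p\}$ fix $s_\ell\in I_\ell$ acting unipotently on $\rho_0$, with $t_p(s_\ell)\neq0$. Write $\epsilon^{\kappa_j}$ for the composite of $\epsilon$ with the character $\kappa_j$. Consider the following conditions on the fibre $M_y$:
\begin{equation}\label{eq:closed}
\begin{gathered}
\Drig(M_y\otimes\epsilon^{\kappa_1})^{\Gamma=1,\varphi=F_1}\neq0,\qquad
\Drig(\wedge^2M_y\otimes\epsilon^{\kappa_1}\epsilon^{\kappa_2})^{\Gamma=1,\varphi=F_1F_2}\neq0,\\
\operatorname{rank}(s_\ell-1\mid M_y)\le r_\ell\quad\text{for all }\ell\in S\setminus\{p\}.
\end{gathered}
\end{equation}
By (P2), they define a closed analytic subset for any equivariant vector bundle. The first two hold at $y_n$ for large $n$ by (P1), since $\kappa_1$ and $\kappa_1+\kappa_2$ are the smallest weights of $\rho_{z_n}$ and $\wedge^2\rho_{z_n}$. The third holds at $y_n$ for large $n$ by hypothesis, since $s_\ell$ acts unipotently on $\rho_{z_n}$ by Lemma~\ref{lem:limit}. So \eqref{eq:closed} holds at every point of $Y'$.

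\emph{Step 4: a lattice.} Normalise an irreducible curve through $y_0$ that is not contained in $D$. This gives a smooth connected affinoid curve $C\to Y'$ with a point $c\in C(E)$ above $y_0$. Pull $M$ back to $C$. The ring $A=\cO_{C,c}$ is a henselian discrete valuation ring. Number the summands so that $1$ is a constituent of the fibre of $M_1(2)$ at $c$, and put $U=M_1(2)\otimes\operatorname{Frac}A$. This representation is irreducible because $C$ is not mapped into $D$, and it has dimension at least $2$.

The image $R$ of $A[G]$ in $\operatorname{End}(U)$ is a finite $A$-algebra. As $A$ is henselian, there is an idempotent $e\in R$ such that $Re$ is a projective cover of the trivial representation. Choose $0\neq x\in eU$ and put $\Lambda=Rx$. This is a lattice, since $U$ is irreducible. It is a quotient of $Re$, so its only simple quotient is $1$. The reduction $\Lambda\otimes_AE$ has dimension at least $2$, and its constituents are distinct members of $\{1,\epsilon,V\}$. It therefore has a quotient $\cE$ which is a nonsplit extension of $1$ by some $J\in\{\epsilon,V\}$.

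Modify $M_1$ at $c$ so that $M_1(2)$ has stalk $\Lambda$, and let $M'$ be the resulting modification of $M$. It is a vector bundle with continuous $G$-action, and it agrees with $M$ on $C\setminus\{c\}$. The closed conditions \eqref{eq:closed} hold for $M'$ on $C\setminus\{c\}$, and hence at $c$. Let $W$ be the fibre of $M'(2)$ at $c$. Then $W^{ss}=1\oplus\epsilon\oplus V$ and $W$ surjects onto $\cE$, which gives (1). Properties (2) and (3) follow from \eqref{eq:closed} and (P1).
\end{proof}

\section{Complete rigidity}\label{s:rigid}

\subsection{The condition at $p$}

\begin{lemma}\label{lem:crys}
Suppose that $z_0$ is not exceptional. Then the extension $\cE$ of Proposition~\ref{prop:lattice} is crystalline at $p$.
\end{lemma}

\begin{proof}
We use repeatedly that, by left exactness, an eigenvalue on $\Dcris$ of a filtered representation occurs on $\Dcris$ of some graded piece.

Let $i\in\{2,3\}$. By \eqref{eq:table}, $1$ is an eigenvalue on $\Dcris(W)$. It occurs on neither $\Dcris(J')$ nor $\Dcris(J)$. So it occurs on $\Dcris(\cE)$, and $\Dcris(\cE)\ne\Dcris(J)$. Hence $\cE$ is crystalline.

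Let $i\in\{1,4\}$. Then $a=p^{-2}\varphi_1(z_0)$ is an eigenvalue on $\Dcris(\wedge^2W)$, and it has size $p^{-1/2}$.

If $J=\epsilon$, the graded pieces of $\wedge^2W$ are $\epsilon$, $V\otimes\cE$ and $\epsilon$. So $a$ occurs on $\Dcris(V\otimes\cE)=\Dcris(V)\otimes\Dcris(\cE)$. If $\cE$ were not crystalline, all eigenvalues on this space would have size $p^{-3/2}$, a contradiction.

If $J=V$, the graded pieces of $\wedge^2W$ are $\cE(1)$ and $\wedge^2\cE\simeq\cE^\vee(1)$. The eigenvalues on $\Dcris(\cE(1))$ have size $p^{-1}$ or $p^{-3/2}$, so $a$ occurs on $\Dcris(\cE^\vee(1))$. The sequence $0\to\epsilon\to\cE^\vee(1)\to V\to0$ has a connecting map
\[
\partial:\DdR(V)\to H^1(\Q_p,B_{\mathrm{dR}}\otimes\epsilon),
\]
and we have just shown that $\partial$ kills an eigenvector $w\in\Dcris(V)$ with eigenvalue $a$. It also kills the line $\Fil^0\DdR(V)$, because $H^1(\Q_p,B^+_{\mathrm{dR}}(1))=0$.

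Suppose that $w\in\Fil^0$. Weak admissibility gives $v_p(a)\ge k-2$, which forces $i=4$ and $v_p(\alpha)=0$. Then both eigenlines are weakly admissible, so $V|_{G_{\Q_p}}$ splits and $z_0$ is exceptional. Hence $w\notin\Fil^0$ and $\partial=0$. So $\cE$ is de Rham, and it is crystalline by Lemma~\ref{lem:selmer}(1).
\end{proof}

\begin{thm}\label{thm:mon}
Suppose that $z_0$ is not exceptional, and let $z_n\to z_0$ be classical points of generic type. Then there is a prime $\ell\ne p$ such that $\rk_\ell(\rho_{z_n})>r_\ell$ for infinitely many $n$.
\end{thm}

\begin{proof}
Suppose not. As $S$ is finite, Proposition~\ref{prop:lattice} applies to a tail of the sequence, and $\cE$ is crystalline by Lemma~\ref{lem:crys}. Lemma~\ref{lem:selmer}(2) excludes $J=V$. So $J=\epsilon$ and $J'=V$, and by Lemma~\ref{lem:selmer}(3) there is $\ell\ne p$ with $\rk_\ell(\cE)=1$. The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks. Hence
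\[
\rk_\ell(W)\ge\rk_\ell(V)+\rk_\ell(\cE)=r_\ell+1,
\]
contradicting Proposition~\ref{prop:lattice}(3).
\end{proof}

\subsection{From the level to monodromy}
When $k=2$, points near $z_0$ can have $\kappa_1=\kappa_2$, and (A4) does not apply to those of general type. We handle them by approximation, as in the proof of \cite[Thm.~1.8.17]{BCGP25}.

\begin{lemma}\label{lem:approx}
Let $z$ be a classical point of general type with $\kappa_1=\kappa_2$. Then $\tr\rho_z$ is a uniform limit of traces $\tr\rho_{\Pi'}$, where $\Pi'$ is of generic type, has distinct weights, and has nonzero invariants under $K^p=\prod_{\ell\ne p}K_\ell$.
\end{lemma}

\begin{proof}
Let $\Pi$ give rise to $z$. Its transfer to $\GL_4$ is cuspidal and algebraic, so it is tempered at infinity by Clozel's purity lemma \cite[Lemme~4.9]{Clo90}. Its archimedean parameter is therefore twice that of a discrete series of $\PGL_2(\mathbb R)$. The corresponding packet contains a holomorphic limit of discrete series, so by (A2) we may assume that $\Pi$ is holomorphic.

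Then $\Pi$ gives a point on the eigenvariety of overconvergent cusp forms of tame level $K^p$ and trivial central character \cite{AIP15}, \cite[Thm.~1.4.3]{BP21}. If $K^p$ is not neat, one takes $K^p$-invariants in the forms for a neat normal subgroup. This eigenvariety is equidimensional, its components dominate weight space, and its points of small slope are classical. So classical cuspidal points with all $\kappa_{j+1}-\kappa_j\ge2$ accumulate at our point. They are of generic type by (A1). Their traces interpolate to a continuous pseudocharacter \cite[Prop.~7.1.1]{Che04}, which specialises to $\tr\rho_z$ by the Chebotarev density theorem.
\end{proof}

\begin{prop}\label{prop:level}
Let $z_n\to z_0$ be classical points of level $K$ and generic type, and let $\ell\neq p$. If $\rk_\ell(\rho_{z_n})>r_\ell$ for infinitely many $n$, then $\ell\in\cL(K)$.
\end{prop}

\begin{proof}
Pass to a subsequence on which the inequality holds, and let $\Pi_n$ give rise to $z_n$. If (A4) does not apply to $\Pi_n$, replace it by a representation $\Pi'$ from Lemma~\ref{lem:approx} whose trace is within $p^{-n}$ of $\tr\rho_{z_n}$. By Lemma~\ref{lem:limit} we can do this without decreasing $\rk_\ell$.

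The traces still converge uniformly to $\tr\rho_0$, and $\Pi_{n,\ell}^{K_\ell}\neq0$. By Lemma~\ref{lem:limit} and (A4), the representations $\tau_n=\Pi_{n,\ell}$ satisfy the hypotheses of Proposition~\ref{prop:local}.
\end{proof}

\section{Deformations of SK points}\label{s:deform}

\subsection{Two eigencurves}
Let $\gamma=\alpha$ if $i\in\{1,2\}$, and $\gamma=\beta$ if $i\in\{3,4\}$. Let $B\subset\mathcal W$ be a small closed disc about $0$, with universal character $j$. A \emph{large} point of a space over $B$ is one lying above an integer $j>j_0$, for a suitable constant $j_0$. We work over a sufficiently large finite extension of $\Q_p$.

\begin{lemma}\label{lem:curves}
Fix $\ell\in S\setminus\{p\}$. For $B$ small enough there are reduced affinoids $C$ and $C'$, finite and flat over $B$, with unique points $c$ and $c'$ above $0$. They carry continuous two-dimensional pseudocharacters $t,t'$ of $G$ and units $u,u'$ with the following properties.
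\begin{enumerate}
\item We have $(t,u)(c)=(\tr\rho_f,\gamma)$ and $(t',u')(c')=(1+\epsilon^{-1},p)$.
\item At a large point of $C$, $t=\tr\rho_g$ for a newform $g$ of weight $2k-2+2j$, trivial character and level dividing $N$. The value of $u$ is a root of its Hecke polynomial at $p$. Moreover $\mu_{g,v}\sim\mu_v$ for all primes $v\ne p$.
\item At a large point of $C'$, $t'=\tr\rho_{g'}$ for a newform $g'$ of weight $2+2j$, trivial character and level $\ell$. The value of $u'$ is a root of its Hecke polynomial at $p$. Moreover $\mu_{g',\ell}=\St$, and $g'$ differs from every $g$ above the same $j$.
\end{enumerate}
The curve $C$ does not depend on $\ell$.
\end{lemma}

\begin{proof}
For $C$, take a neighbourhood of the $\gamma$-stabilisation of $f$ in the cuspidal eigencurve of tame level $\Gamma_0(N)$ \cite{CM98,Buz07}. For $C'$, use the eigencurve of the definite quaternion algebra of discriminant $\ell$, with tame level given by a maximal order \cite{Buz07}; see also \cite{Che05}. The constant function is an eigenform of weight $2$ with $T_q=q+1$ and $U_p=p$, and we take a neighbourhood of the corresponding point. In both cases we parametrise the weight by $j$, and $u$ or $u'$ is the eigenvalue of $U_p$.

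The slope is constant near $c$ and $c'$. So large points are classical, and they are old at $p$, since a newform of weight $w$ that is Steinberg at $p$ has slope $(w-2)/2$. By Jacquet--Langlands, the large points of $C'$ give newforms of level $\ell$, which are special at $\ell$. The pseudocharacters exist by \cite[Prop.~7.1.1]{Che04}.

It remains to arrange the last sentences of (2) and (3) by shrinking $B$. For this it suffices to check them far along any sequence of large points converging to $c$ or $c'$. Only the finitely many $v\mid N$ matter in (2). By Lemma~\ref{lem:limit}, applied to $\rho_g(k-3+j)\to\rho_f(k-3)$, we have $\phi_{\mu_{g,v}}^{ss}\to\phi_{\mu_v}^{ss}$, and $\mu_{g,v}$ is eventually special if $\mu_v$ is. There are finitely many special representations of $\PGL_2(\Q_v)$, and their semisimplified parameters distinguish them from each other and from all other tempered representations. So $\mu_{g,v}=\mu_v$ eventually, whenever one of the two is special. Otherwise Lemma~\ref{lem:GL2} gives $\mu_{g,v}\sim\mu_v$.

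In the same way, the semisimplified parameter of $\mu_{g',\ell}$ tends to $\abs^{1/2}\oplus\abs^{-1/2}$, so eventually $\mu_{g',\ell}=\St$. Finally, $g\neq g'$ eventually, because $t(c)\neq t'(c')$.
\end{proof}

\begin{lemma}\label{lem:makefamily}
Let $C_0$ be finite and flat over $B$, with a unique point above $0$. Let $C_0\to\fX$ be a morphism with $\kappa_1=3-k-j$ and with $\kappa_2$ factoring through $B$. Suppose that it sends the point above $0$ to $z_0$, and sends large points to classical points of level $K$ with multiplicity-free Galois representation. Then there is a one-dimensional family of level $K$ through $z_0$ whose other classical points are images of large points.
\end{lemma}

\begin{proof}
Let $A$ be the $\cO(B)$-subalgebra of $\cO(C_0)_{\mathrm{red}}$ generated by the values of the pseudocharacter and by $F_1^{\pm1},F_2^{\pm1}$. Let $X$ be an irreducible component of $\operatorname{Sp}A$. It is finite and flat over $B$, and $z_0$ is its only point above $0$. The map $X\to\fX$ is injective on points, since $\kappa_1$ determines $j$.

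Let $Z$ consist of $z_0$ and the large points of $X$. These lift to $C_0$, so they are classical. The integers $j>j_0$ accumulate at every integer of $B$, and $X\to B$ is finite and flat. Hence $Z$ is Zariski dense and accumulates at each of its points.
\end{proof}

\subsection{The families}
We write $t(m)$ for the twist of $t$ by $\epsilon^m$.

\begin{prop}\label{prop:SKfam}
If $i\in\{1,4\}$, then $z_0$ lies on a one-dimensional family of SK points of level $K$.
\end{prop}

\begin{proof}
Map $C$ to $\fX$ by
\[
\bigl(t(k-3+j)+\epsilon^{-1}+\epsilon^{-2},\ \ 3-k-j,\ \ 1,\ \ u,\ \ p\bigr).
\]
By \eqref{eq:table}, $c$ maps to $z_0$. A large point maps to the $\psi_1$- or $\psi_4$-refinement of the SK lift of $g$ given by (A3). This lift has level $K$ by Proposition~\ref{prop:localconv}(1). Now apply Lemma~\ref{lem:makefamily}.
\end{proof}

\begin{prop}\label{prop:Yfam}
Let $\ell\in\cL(K)$ and let $i$ be arbitrary. Then $z_0$ lies on a one-dimensional family of level $K$ whose other classical points are of Yoshida type.
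\end{prop}

\begin{proof}
On $C_0=C\times_BC'$ put
\[
T=t(k-3+j)+t'(j-1),\qquad \kappa_1=3-k-j,\qquad \kappa_2=1-j,
\]
\[
(F_1,F_2)=\begin{cases}(u,\ u')&\text{if } i\in\{1,4\},\\ (u'p^{k-2},\ up^{2-k})&\text{if } i\in\{2,3\}.\end{cases}
\]
At $(c,c')$ we get $T=\tr\rho_0$. There $(F_1,F_2)$ equals $(\gamma,p)$ in the first case and $(p^{k-1},\gamma p^{2-k})$ in the second. By \eqref{eq:table}, this point is $z_0$.

Consider a large point, with newforms $g\ne g'$. At a prime $v\neq\ell,p$ the parameter of $\mu_g\boxplus\mu_{g'}$ is $\chi\oplus\phi_{\mu_{g,v}}\oplus\chi^{-1}$, with $\chi$ unramified and unitary. At $\ell$ it is $\phi_{\mu_{g,\ell}}\oplus\phi_\St$. By Proposition~\ref{prop:localconv}, each of these packets has a member with nonzero $K_v$-invariants. By (A2) there is a cuspidal $\Pi$ of Yoshida type with these components and with $\Pi_p$ unramified, so $\Pi^K\neq0$. It is of Galois type, with the multiplicity-free representation
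\[
\rho_\Pi=\rho_g(k-3+j)\oplus\rho_{g'}(j-1).
\]

The weights of $\rho_\Pi$ are $3-k-j\le1-j<2+j\le k+j$, so the two smallest are $\kappa_1$ and $\kappa_2$. Its crystalline Frobenius eigenvalues are $\lambda=up^{3-k-j}$, $\lambda'=u'p^{1-j}$, $p^3/\lambda'$ and $p^3/\lambda$. As $\Pi_p$ is tempered, both $(\varphi_1,\varphi_2)=(\lambda,\lambda')$ and $(\varphi_1,\varphi_2)=(\lambda',\lambda)$ are accessible. The first gives $(F_1,F_2)=(u,u')$. The second gives
\[
F_1=u'p^{\kappa_2-\kappa_1}=u'p^{k-2},\qquad F_2=up^{\kappa_1-\kappa_2}=up^{2-k}.
\]
So large points are classical of level $K$, and Lemma~\ref{lem:makefamily} applies.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (3), and suppose that $z_n\to z_0$ with $z_n\ne z_0$. By Proposition~\ref{prop:types} we may assume that every $z_n$ is of generic type. The point $z_0$ is not exceptional, so Theorem~\ref{thm:mon} and Proposition~\ref{prop:level} give a prime in $\cL(K)$, a contradiction. Thus (3) implies (2). By \eqref{eq:acc}, (2) implies (1). If (3) fails, then Proposition~\ref{prop:SKfam} or Proposition~\ref{prop:Yfam} shows that (1) fails.
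\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
For (a), suppose that the family has positive dimension. By \eqref{eq:acc} and Proposition~\ref{prop:types}, it contains points of generic type converging to $z_0$. Theorem~\ref{thm:mon} then contradicts (SK--P2).

The first assertion of (b) is Proposition~\ref{prop:SKfam}. If $\cL(K)\ne\emptyset$, then points of Yoshida type converge to $z_0$ by Proposition~\ref{prop:Yfam}. Conversely, suppose that points not of SK type converge to $z_0$. They are eventually of generic type by Proposition~\ref{prop:types}, so $\cL(K)\neq\emptyset$ by Theorem~\ref{thm:mon} and Proposition~\ref{prop:level}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:para}]
We use \cite[Thm.~7.5.8 and Table~A.12]{RS07}. The representation $\pi_\ell$ is of type IIb, Vb, VIc or XIb, and it has paramodular vectors of level $\ell^n$ exactly when $n\ge v_\ell(N)$. The generic member of $\Pi^+_\ell$ is of type IIa, Va, VIa or XIa, and it has such vectors exactly when $n\ge v_\ell(N)+1$. A nongeneric member is tempered and has none. So at paramodular level $M$, the set $\cL(K)$ consists of the primes dividing $M/N$. Now apply Theorem~\ref{thm:main}.
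\end{proof}

\end{document}
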